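\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath}
\DeclareMathOperator{\Hes}{Hes}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ep}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[The weighted Obata conjecture]{Conformally weighted Einstein manifolds: the weighted Obata conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Outside the weighted spheres, a compact weighted conformal class contains at most one weighted Einstein structure up to homothety. Case conjectured that such a structure is even unique among the critical points of the weighted Yamabe quotient. We show that, for a dimensional parameter $m\in(0,\infty)$, the conjecture holds if and only if $m=1$. For $m>1$, every weighted Einstein structure with positive constant is a non-degenerate local minimizer, but uniqueness fails on new weighted Einstein $\mathbb S^3$-bundles of large dimension. For $m<1$ it fails on B\"ohm's spheres.
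\end{abstract}

\section{Introduction}

Let $(M^n,g,f,m,\mu)$ be a \emph{smooth metric measure space} (SMMS), where $M$ is connected, $n\ge3$, $f\in C^\infty(M)$, $m\in(0,\infty)$ and $\mu\in\mathbb R$. We write
\[
v=e^{-f/m},\qquad N=n+m,\qquad k=n+2m-2.
\]
With $\rho$ and $\tau$ the Ricci and scalar curvatures, set
\begin{gather*}
\rho_f^m=\rho+\Hes_f-\tfrac1m df\otimes df,\qquad
\tau_f^m=\tau+2\Delta f-\tfrac{m+1}m|\nabla f|^2+m(m-1)\mu v^{-2},\\
J_f^m=\frac{\tau_f^m}{2(N-1)},\qquad P_f^m=\frac{\rho_f^m-J_f^mg}{N-2}.
\end{gather*}
The SMMS is \emph{weighted Einstein} if $P_f^m=\lambda g$ for a constant $\lambda$. In that case $J_f^m+m\kappa v^{-1}=N\lambda$ for a constant $\kappa$, the \emph{scale} \cite[Lemma 9.1]{Case-JDG}. The \emph{weighted conformal class} consists of the pairs $(u^{-2}g,u^{-1}v)$ with $u>0$.

Brozos-V\'azquez, Garc\'ia-R\'io and Moj\'on-\'Alvarez \cite{BGM} classified the complete weighted Einstein SMMSs whose class contains a second, non-homothetic, weighted Einstein structure. The only compact ones are the weighted spheres. We ask whether the compact result survives when the second structure solves only the scalar equation of the weighted Yamabe problem.

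That problem is posed for $\mu=0$, which we assume from now on. For $m=1$ this is no restriction. It concerns the \emph{weighted Yamabe quotient}
\[
\cQ(w)=\frac{\Big(\int|\nabla w|^2+\frac{N-2}{4(N-1)}\tau_f^mw^2\Big)\Big(\int |w|^{\frac{2(N-1)}{N-2}}v^{-1}\Big)^{2m/n}}{\Big(\int |w|^{\frac{2N}{N-2}}\Big)^{k/n}},
\]
where the measure is $e^{-f}dvol_g$. A positive function $w$ represents the structure $(w^{4/(N-2)}g,w^{2/(N-2)}v)$, and it is a critical point whenever that structure is weighted Einstein.

Case's \emph{weighted Obata conjecture} \cite[Conjecture 1.5]{Case-JDG} asserts that, on a compact weighted Einstein SMMS, every positive critical point of $\cQ$ is constant. For $m>0$ it allows one exception: $m=1$, both structures are weighted Einstein, and both metrics are round. The limiting cases $m=0$ and $m=\infty$ are theorems of Obata \cite{Obata} and Perelman \cite{Perelman}. Case proved the statement when $w$ is also critical under variations of the measure, and he proved a Euclidean version. In \cite{Case-Sigmak} he obtained a stability theorem for quasi-Einstein manifolds, and he left open the stability of weighted Einstein manifolds with $\mu=0$ and positive scale.

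We begin with two uniqueness results. The first reaches the compact conclusion of \cite{BGM} for $m=1$ under the weaker hypothesis.

\begin{theorem}\label{th:one}
Let $(M^n,g,f,1)$ be a compact weighted Einstein SMMS. Every positive critical point of $\cQ$ represents a weighted Einstein structure. If it is not constant, then both metrics are round spheres.
\end{theorem}

The second settles the stability question for $\cQ$ when $m>1$.

\begin{theorem}\label{th:local}
Let $(M^n,g,f,m,0)$ be a compact weighted Einstein SMMS with $m>1$ and $\lambda>0$. The Hessian of $\cQ$ at $w=1$ is positive definite modulo constants. Hence, up to scaling, $w=1$ is a strict local minimizer and an isolated critical point in $C^{2,\alpha}$.
\end{theorem}

Global uniqueness, however, fails for every other value of $m$.

\begin{theorem}\label{th:counter}
For each $m\in(0,\infty)\setminus\{1\}$ there are compact weighted Einstein SMMSs $(M^n,g,f,m,0)$ with $\lambda>0$ on which $\cQ$ has a non-constant positive critical point. One can take the following manifolds:
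\begin{enumerate}
\item If $m<1$, the sphere $\mathbb S^n$ for any $5\le n\le9$, with $f=0$.
\item If $m>1$, an $\mathbb S^3$-bundle over $\mathbb{CP}^a\times\mathbb{CP}^a$, for any sufficiently large $a$.
\end{enumerate}
\end{theorem}

\begin{corollary}
For $m\in(0,\infty)$, the weighted Obata conjecture holds in all dimensions $n\geq3$ if and only if $m=1$.
\end{corollary}

\begin{remark}
By \cite{BGM}, the additional critical points in Theorem~\ref{th:counter} are not weighted Einstein. Thus the second weighted Einstein hypothesis in the compact classification can be weakened to criticality exactly when $m=1$. We do not treat non-compact manifolds, and we do not find the least dimension of a counterexample.
\end{remark}

Section~\ref{sec:prelim} rewrites the equations in terms of the representative with constant density. Section~\ref{sec:unique} proves Theorems~\ref{th:one} and~\ref{th:local}. Section~\ref{sec:construction} constructs the weighted Einstein bundles, and Section~\ref{sec:non} proves Theorem~\ref{th:counter}.

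\section{Preliminaries: critical points and the weighted Einstein condition}\label{sec:prelim}

\subsection{The representative with constant density}
Put $g_0=v^{-2}g$. The class consists of the pairs $(u^{-2}g_0,u^{-1})$, and the given structure corresponds to $u=U:=v^{-1}$. From now on, curvatures, operators and integrals refer to $g_0$. Define
\[
A=\frac{\rho}{N-2},\qquad j=\frac{\tr A}{2(N-1)},\qquad E=A-2jg_0 .
\]
Then $\tr E=2(m-1)j$, $\dv A=(N-1)dj$ and $\dv E=(N-3)dj$. For $u>0$ and $\kappa\in\mathbb R$, let
\begin{equation}\label{eq:def}
\begin{gathered}
T=\Hes_u+uA-\kappa g_0,\qquad s=\tfrac1N\tr T,\qquad S=T-sg_0,\\
\ell=us+\kappa u-ju^2-\tfrac12|\nabla u|^2 .
\end{gathered}
\end{equation}
Thus $\tr S=ms$, $\langle S,T\rangle=|S|^2+ms^2$, and
\begin{equation}\label{eq:ell}
N\ell=u\Delta u-\tfrac N2|\nabla u|^2+(N-2)ju^2+m\kappa u .
\end{equation}
The next lemma expresses in this notation the divergence structure used in \cite{Case-JDG}.

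\begin{lemma}\label{le:basic}
For all $u>0$ and $\kappa\in\mathbb R$,
\begin{equation}\label{eq:bianchi}
d\ell=u(ds+E\nabla u-u\,dj)-S\nabla u,\qquad \dv(u^{1-N}S)=(N-1)u^{-N}d\ell .
\end{equation}
The structure $(u^{-2}g_0,u^{-1})$ is weighted Einstein with scale $\kappa$ if and only if $T=0$, and then $\ell$ is its weighted Einstein constant. For $M$ compact, it is critical for $\cQ$ if and only if, for some $\kappa$,
\begin{equation}\label{eq:critical}
\ell\text{ is constant}\qquad\text{and}\qquad\int u^{1-N}s=0 .
\end{equation}
\end{lemma}

\begin{proof}
The first identity follows by differentiating $\ell$. The formula $\dv\Hes_u=d\Delta u+\rho\nabla u$ gives $\dv S=(N-1)(ds+E\nabla u-u\,dj)$, whence the second.

The conformal transformation laws \cite{Case-Sigmak} read $u\widehat P_f^m=S+u^{-1}\ell g_0$ and $\widehat J_f^m+m\kappa u=N\ell$. With \eqref{eq:bianchi}, they give the characterization of weighted Einstein structures.

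Let $I=\int u^{-N}(|\nabla u|^2+2ju^2)$. By conformal covariance, $\cQ((U/u)^{(N-2)/2})$ is a positive constant times $I(\int u^{1-N})^{2m/n}(\int u^{-N})^{-k/n}$. The integral condition in \eqref{eq:critical} says that
\[
\kappa=\kappa(u):=\frac{(N-1)I}{n\int u^{1-N}} .
\]
For this $\kappa$, the mean of $\ell$ with respect to $u^{-N}$ is $\bar\ell=kI/(2n\int u^{-N})$. By \eqref{eq:ell}, the derivative of $\cQ$ along $u+t\xi$ is a positive multiple of
\begin{equation}\label{eq:first}
-\int u^{-N-1}(\ell-\bar\ell)\xi .
\end{equation}
This proves the last claim.
\end{proof}

\subsection{Identities for the weighted Einstein structure}
Let
\[
\cL\phi=U\Delta\phi-(N-1)\langle\nabla U,\nabla\phi\rangle=U^N\dv(U^{1-N}\nabla\phi).
\]

\begin{lemma}\label{le:U}
Suppose that $\Hes_U+UA=\kappa_0g_0$, with weighted Einstein constant $\lambda$. Then
\begin{gather}
|\nabla U|^2=2\kappa_0U-2\lambda-2jU^2,\quad E\nabla U=U\,dj,\quad \cL U=2(N-1)\lambda-k\kappa_0U,\label{eq:U}\\
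\dv(U^{4-N}\nabla j)=U^{3-N}\big(2(m-1)j(\kappa_0-2jU)-U|E|^2\big).\label{eq:j}
\end{gather}
Let $M$ be compact. If $m=1$, then $E=0$ and $j$ is constant. If $m>1$ and $\lambda>0$, then $\kappa_0>0$ and $j>0$.
\end{lemma}

\begin{proof}
Equations \eqref{eq:U} follow from \eqref{eq:def} and \eqref{eq:bianchi}. They imply $\dv(U^{3-N}E)=0$. Expanding $\dv(U^{3-N}E\nabla U)$ then gives \eqref{eq:j}.

For $m=1$, integrate \eqref{eq:j}. For $\lambda>0$, integrating $U^{-N}\cL U$ gives $\kappa_0>0$. If also $m>1$, then \eqref{eq:j} excludes a negative minimum of $j$. By the strong maximum principle, $j>0$ or $j\equiv0$. The latter would give $\Delta U=n\kappa_0>0$, which is impossible.
\end{proof}

When $\kappa_0>0$ we replace $U$ by $U/\kappa_0$, so that $\kappa_0=1$.

\section{Uniqueness: the case $m=1$ and the local study}\label{sec:unique}

\noindent{\it Proof of Theorem~\ref{th:one}}:
By Lemma~\ref{le:U}, $A=2jg_0$ with $j$ constant. Let $u$ satisfy \eqref{eq:critical}. Then \eqref{eq:bianchi} gives $S\nabla u=u\,ds$ and $\dv(u^{-n}S)=0$, so
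\begin{equation}\label{eq:s}
\dv(u^{1-n}\nabla s)=u^{-n}\big(\langle S,T\rangle+(\kappa-2ju)s\big).
\end{equation}
Also, by \eqref{eq:def},
\[
\dv(u^{1-n}\nabla u)=u^{-n}\big((3-n)us+(2-n)\kappa u-2ju^2+2(n-1)\ell\big).
\]
Integrate \eqref{eq:s} against $1$ and against $u$. Since $\int u^{-n}s=0$, we obtain
\begin{gather*}
\int u^{-n}\langle S,T\rangle=2j\int u^{1-n}s,\\
\int u^{1-n}\big(\langle S,T\rangle+(n-3)s^2\big)=-(n-1)\kappa\int u^{1-n}s .
\end{gather*}
These identities force $T=0$ whenever $j\kappa\ge0$. That includes the case $j>0$, since then $\kappa=\kappa(u)>0$. In the remaining case $j<0<\kappa$, evaluating \eqref{eq:s} at a maximum of $s$ gives $s\le0$. Then $s=0$ by \eqref{eq:critical}, and $T=0$ by \eqref{eq:s}.

Thus $\Hes_u=(\kappa-2ju)g_0$ and $\Hes_U=(\kappa_0-2jU)g_0$. If either function is non-constant, then $j>0$ and $g_0$ is a round sphere by Obata's theorem \cite{Obata62}. Both $u$ and $U$ are then restrictions of affine functions, so $u^{-2}g_0$ and $U^{-2}g_0$ are round. \qed

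\medskip

For the rest of this section, $M$ is compact, $m>1$ and $\kappa_0=1$. Let $d\nu$ be the probability measure proportional to $U^{-N}dvol$. Bars, $\Var$ and $\Cov$ refer to $d\nu$. The next lemma uses a Reilly-type formula of negative effective dimension (cf.\ \cite{KM}).

\begin{lemma}\label{le:poincare}
We have $\mathcal D(\xi):=\int U|\nabla\xi|^2d\nu-(N-1)\Var\xi\ge0$, with equality only for constant $\xi$.
\end{lemma}

\begin{proof}
For any weight $W$, Bochner's formula and two integrations by parts give
\[
\int W\big((\Delta\xi)^2-|\Hes_\xi|^2\big)+2\Delta\xi\,\langle\nabla\xi,\nabla W\rangle+(\Hes_W-W\rho)(\nabla\xi,\nabla\xi)=0 .
\]
Take $W=U^{2-N}$, use $\Hes_U+UA=g_0$, and complete the square:
\[
\frac1{N-2}\int U^2\Big(|\Hes_\xi|^2-\frac{(\Delta\xi)^2}{N-1}\Big)d\nu+\int U|\nabla\xi|^2d\nu=\frac1{N-1}\int(\cL\xi)^2d\nu .
\]
Since $N-1>n$, the first term is positive for non-constant $\xi$. Hence the first non-zero eigenvalue of $-\cL$ exceeds $N-1$.
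\end{proof}

We use a tilde for the derivative along $u=U+t\xi$ at $t=0$, with $\kappa=1$ fixed. Thus $\tilde T=\Hes_\xi+\xi A$.

\begin{lemma}\label{le:master}
If $\xi\not\equiv0$ and $\psi=\xi/U$, then
\[
m\,\bar\xi\int U\tilde s\,d\nu+N(N-1)\Cov(\tilde\ell,\tilde\ell-2\lambda\psi)=\int U^2\langle\tilde S,\tilde T\rangle d\nu+m\mathcal D(\xi)>0 .
\]
\end{lemma}

\begin{proof}
Let $X=U\nabla\xi-\xi\nabla U=U^2\nabla\psi$. From \eqref{eq:def} and \eqref{eq:U},
\begin{equation}\label{eq:lin}
U^N\dv(U^{-N}X)=N\tilde\ell+m\xi-2N\lambda\psi,\qquad U\tilde s=\cL\xi+(N-1)(\xi-\tilde\ell).
\end{equation}
The symmetric part of $\nabla X$ is $U\tilde T-\xi g_0$. Pairing $\dv(U^{1-N}\tilde S)=(N-1)U^{-N}d\tilde\ell$ with $X$ therefore gives
\[
\int\big(U^2\langle\tilde S,\tilde T\rangle-mU\xi\tilde s\big)d\nu=(N-1)\Cov(\tilde\ell,N\tilde\ell+m\xi-2N\lambda\psi).
\]
The second equation in \eqref{eq:lin} gives $\int U(\xi-\bar\xi)\tilde s\,d\nu=-\mathcal D(\xi)-(N-1)\Cov(\xi,\tilde\ell)$, and the identity follows. If its right-hand side vanished, $\xi$ would be a constant with $\xi A=0$. This is impossible because $j>0$.
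\end{proof}

\noindent{\it Proof of Theorem~\ref{th:local}}:
The variations with $\int U\tilde s\,d\nu=0$ form a complement of $\mathbb RU$, and $\kappa(u)$ is stationary along them. By \eqref{eq:first}, the Hessian on this complement is a positive multiple of $-\Cov(\psi,\tilde\ell)$. This form is elliptic by \eqref{eq:lin}. Its least eigenvalue $\Lambda$ relative to $\Var\psi$ is therefore attained at a function for which $\tilde\ell+\Lambda\psi$ is constant. Lemma~\ref{le:master} gives $\Lambda(\Lambda+2\lambda)>0$. So it suffices to prove that
\begin{equation}\label{eq:last}
N(\Lambda+2\lambda)\Var\psi=\int U^2|\nabla\psi|^2d\nu+m\Cov(\psi,\xi)
\end{equation}
is positive.

Let $\gamma=\Cov(U,\psi)$. By \eqref{eq:U}, $2(N-1)\lambda=k\bar U$ and $\cL U=-k(U-\bar U)$. Averaging \eqref{eq:lin} gives $(k+2)\bar\xi=2N\lambda\bar\psi$, that is, $n\bar U\bar\psi=-(N-1)(k+2)\gamma$. Hence
\[
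\Cov(\psi,\xi)=\int U(\psi-\bar\psi)^2d\nu+\bar\psi\gamma>-\frac{(N-1)(k+2)}{n\bar U}\gamma^2 .
\]
On the other hand, $k\gamma=\int U\langle\nabla U,\nabla\psi\rangle d\nu$, and $j>0$ gives $\int|\nabla U|^2d\nu\le2\bar U-2\lambda=n\bar U/(N-1)$. By the Cauchy--Schwarz inequality,
\[
\int U^2|\nabla\psi|^2d\nu\ge\frac{(N-1)k^2}{n\bar U}\gamma^2 .
\]
Since $k^2\ge m(k+2)$, the quantity \eqref{eq:last} is positive, so $\Lambda>0$. Isolation follows from the inverse function theorem. \qed

\section{Weighted Einstein structures on sphere bundles}\label{sec:construction}

Fix $m>1$. On a Ricci-flat cone with radial coordinate $t$, the function $U=\lambda+t^2/2$ solves $\Hes_U+UA=g_0$. In large dimension, we close up an annulus of such a cone with two thin caps modelled on Hamilton's cigar soliton. Torus bundles were used in a similar way for Einstein metrics by Chen \cite{Chen}. A compact non-K\"ahler Ricci soliton of cohomogeneity one was recently found, with computer assistance, in \cite{BW}.

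Let $d=4a$ and $n=d+3$. Set $\theta_2=1/4$, let $\theta_1\in(0,1/10]$ be a number to be chosen, and put $q_i=\lfloor\theta_in/4\rfloor$. Positive constants $c,C$ are independent of $n$, and $o(1)$ refers to $n\to\infty$. A constant is called \emph{absolute} if it is also independent of $\theta_1$ and of all later choices.

\subsection{The equations}
Let $\eta_1,\eta_2$ be the contact forms of the factors of $\mathbb S^{2a+1}\times\mathbb S^{2a+1}$, and let $\sigma_{1,2}=(\eta_1\pm\eta_2)/2$. Half the product of the unit round metrics is $\sigma_1^2+\sigma_2^2+g_B$, where $g_B$ is Einstein with constant $d+4$ on $B=\mathbb{CP}^a\times\mathbb{CP}^a$. Divide by the finite group generated by $(e^{i\pi/q_1},e^{i\pi/q_1})$ and $(e^{i\pi/q_2},e^{-i\pi/q_2})$. The quotient $P$ is a principal $\mathbb S^1\times\mathbb S^1$-bundle over $B$, and $\sigma_i$ has period $\pi/q_i$ on the $i$-th circle.

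On the product of an interval with $P$, consider $U=U(t)$ and
\[
g_0=dt^2+\varphi_1(t)^2\sigma_1^2+\varphi_2(t)^2\sigma_2^2+\varphi_3(t)^2g_B .
\]
Collapsing the first circle at the left end and the second at the right end produces an $\mathbb S^3$-bundle $M$ over $B$. Put
\[
L_i=\varphi_i'/\varphi_i,\qquad V=\varphi_1\varphi_2\varphi_3^d,\qquad H=V'/V .
\]
The slices have a shape operator $L$ with eigenvalues $L_i$, and their Ricci eigenvalues are
\[
r_i=d\varphi_i^2\varphi_3^{-4}\quad(i=1,2),\qquad r_3=(d+4)\varphi_3^{-2}-2(\varphi_1^2+\varphi_2^2)\varphi_3^{-4}.
\]
We prescribe $\kappa_0=1$ and $2(N-1)\lambda=k$, so $\lambda\to1/2$. The tangential part of $T=0$ and the last equation in \eqref{eq:U} become
\begin{equation}\label{eq:ode}
L_i'+\Big(H-(N-2)\frac{U'}U\Big)L_i=r_i-\frac{N-2}U,\qquad \cL U=k(1-U).
\end{equation}

\begin{lemma}\label{le:cap}
Let $i\in\{1,2\}$ and $R>0$. Let $(U_0,h_0,f_0)$ range over a compact set of positive triples with $b^2:=h_0^{-2}-U_0^{-2}>0$. For large $n$ there is a solution of $T=0$ on $0\le t\le R/n$, with $\kappa_0$ and $\lambda$ as above, which closes the $i$-th circle smoothly at $t=0$ and satisfies $(U,\varphi_3,\varphi_{3-i})(0)=(U_0,h_0,f_0)$. It depends continuously on these data.

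As $n\to\infty$, smoothly in $r=nt\in[0,R]$ and uniformly in the data, the functions $U,\varphi_3,\varphi_{3-i}$ tend to their initial values, and
\[
\varphi_i\to\frac{\theta_i}b\tanh\frac{br}2,\qquad U'\to\frac{1-U_0}{bU_0}\tanh\frac{br}2,\qquad t\Big(H-N\frac{U'}U\Big)\to br\coth br .
\]
\end{lemma}

\begin{proof}
Write $\varphi_i=2q_ite^{\phi_1}$, $\varphi_{3-i}=f_0e^{\phi_2}$, $\varphi_3=h_0e^{\phi_3/n}$ and $U=U_0e^{\phi_4/n}$. With $G=\partial_r(\phi_1+\phi_2+\frac dn\phi_3-\frac{N-2}n\phi_4)$, system \eqref{eq:ode} reads
\[
\partial_r^2\phi_l+(r^{-1}+G)\partial_r\phi_l+\delta_{l1}r^{-1}G=F_l .
\]
Here $F$ is smooth in $(r^2,\phi,q_i/n,1/n)$ and in the data. At $1/n=0$ it equals $(0,0,h_0^{-2}-U_0^{-1},U_0^{-2}-U_0^{-1})$.

The system has the form $\partial_r^2\phi+r^{-1}D\,\partial_r\phi=\mathcal F$, where $D$ is triangular with eigenvalues $2,1,1,1$. Iterating $\partial_r\phi(r)=r\int_0^1z^D\mathcal F(zr)\,dz$ gives a unique smooth even local solution with $\phi(0)=0$, depending continuously on all parameters. At $1/n=0$ the solution is global:
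\[
re^{\phi_1}=\frac2b\tanh\frac{br}2,\qquad\phi_2=0,\qquad\partial_r\phi_l=\frac{F_l}b\tanh\frac{br}2\quad(l=3,4).
\]
This gives existence on $[0,R]$ and the limits. Evenness and $\varphi_i'(0)=2q_i$ give smooth closure.

The normal equation follows by the usual Bianchi argument (cf.\ \cite{EW}). We know that $T=\vartheta\,dt^2$ for a function $\vartheta$. Its trace, together with \eqref{eq:ode}, gives $\ell=\lambda+\big(\frac1N-\frac1{2(N-1)}\big)U\vartheta$. The second identity in \eqref{eq:bianchi} then becomes $(\vartheta V^2U^{3-2N})'=0$. Since $V(0)=0$, we get $\vartheta=0$.
\end{proof}

\subsection{Joining the caps}
Where $U'\ne0$, we use $x=U$ as a coordinate and a dot for $d/dx$. Set
\[
y_i=\log(\varphi_i/\varphi_3),\qquad Z=(j,y_1,y_2),\qquad \Theta=(U')^2=2x-2\lambda-2x^2j .
\]
The cone corresponds to $Z=0$. For a solution of $T=0$, let $E_0$ be the normal eigenvalue of $E$ and let $E_1,E_2,E_3$ be the tangential ones. Then
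\begin{equation}\label{eq:alg}
\begin{gathered}
E_0=x\dot j,\quad E_i=E_3-\Theta\dot y_i/x\ \ (i=1,2),\quad E_0+E_1+E_2+dE_3=2(m-1)j,\\
U'L_i=1-x(E_i+2j)\quad(i=1,2,3),\\
d\,(d+4-e^{2y_1}-e^{2y_2})\varphi_3^{-2}=2(N-2)\big((N-3)j-E_0\big)+H^2-|L|^2 ,
\end{gathered}
\end{equation}
where the last line is the Gauss equation. So, when $Z$ and $\dot Z/n$ are small, $(x,Z,\dot Z)$ determines the Cauchy data of \eqref{eq:ode} up to reversal of $t$. By \eqref{eq:j} and \eqref{eq:ode},
\begin{equation}\label{eq:Z}
\begin{aligned}
x\Theta\,\ddot j+(k(1-x)+3\Theta)\dot j&=2(m-1)j-x\big(|E|^2+4(m-1)j^2\big),\\
x\Theta\,\ddot y_i+(k(1-x)+\Theta)\dot y_i&=x\varphi_3^{-2}\big((d+2)(e^{2y_i}-1)+2(e^{2y_{3-i}}-1)\big).
\end{aligned}
\end{equation}
In view of \eqref{eq:alg}, this is a closed system $\ddot Z=n^2\mathcal F_n(x,Z,\dot Z/n)$ with $\mathcal F_n(x,0,0)=0$. The maps $\mathcal F_n$ are uniformly bounded in $C^2$ on a fixed neighborhood of $[0.9,1.4]\times\{0\}\times\{0\}$.

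\begin{lemma}\label{le:glue}
There are $\gamma,R>0$ such that, for large $n$, $M$ carries a smooth solution of $T=0$ consisting of two caps as in Lemma~\ref{le:cap} and a region $x_1\le x\le x_2$ with $U'>0$. Here $1-\theta_1\le x_1\le1-\frac34\theta_1$ and $1.3\le x_2\le1.4$. On that region, $\frac12\le x\Theta\le3$ and
\begin{equation}\label{eq:omega}
|Z|+|\dot Z|/n\le\omega:=\exp\big(-\gamma n\min\{x-x_1,\,x_2-x,\,\gamma\}\big).
\end{equation}
Moreover, $\dot j(x_1)\le-cn$ and $\dot j(x_2)\ge cn$, and
\begin{equation}\label{eq:drift}
H-N\tfrac{U'}U\ge cn\ \text{ on }\{U\le1-\tfrac{\theta_1}2\},\qquad H-N\tfrac{U'}U\le-\tfrac n{20}\ \text{ on }\{U\ge\tfrac54\}.
\end{equation}
\end{lemma}

\begin{proof}
In Lemma~\ref{le:cap}, let $n\to\infty$ and then $R\to\infty$, with $U_0\neq1$. At the boundary of the $i$-th cap, $\dot Z/n$ tends to $0$ and $Z$ tends to the vector $\pi_i$ given by
\[
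2j=1-\frac{(U_0^{-1}-1)^2}{b^2h_0^2},\qquad e^{y_i}=\frac{\theta_i}{bh_0},\qquad e^{y_{3-i}}=\frac{f_0}{h_0}.
\]
Since $b^2h_0^2=1-h_0^2/U_0^2$, the map $(U_0,h_0,f_0)\mapsto\pi_i$ is a local diffeomorphism. It has a zero with $U_0=1/(1+\theta_1)$ for $i=1$, and one with $U_0=1/(1-\theta_2)=4/3$ for $i=2$. We parametrize the caps near these zeros by $|\pi_i|\le\ep_0$, with $\ep_0$ small. Let $(x_i,Z_i,\dot Z_i)$ be their boundary data. Given $\ep_1>0$, we have $|Z_i-\pi_i|+|\dot Z_i|/n\le\ep_1$ if first $R$ and then $n$ are large.

Next we solve \eqref{eq:Z} on $[x_1,x_2]$ with the Neumann data $\dot Z(x_i)=\dot Z_i$. In the variables $j$ and $y_1\pm y_2$, the linearization at zero splits into operators
\[
\mathcal A\phi=\ddot\phi+n\alpha_1\dot\phi-\alpha_0\phi,\qquad\alpha_1=\frac{1-x}{x(2x-1)}+O(1/n),\qquad c\le\alpha_0\le Cn .
\]
The positivity of $\alpha_0$ uses $m>1$. Choose $\gamma$ so that $\alpha_1\ge4\gamma$ on $[x_1,x_1+\gamma]$ and $\alpha_1\le-4\gamma$ on $[x_2-\gamma,x_2]$. For large $n$, the function
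\[
\Phi=e^{-2\gamma n(x-x_1)}+e^{-2\gamma n(x_2-x)}+n^3e^{-2\gamma^2n}
\]
satisfies $\mathcal A\Phi\le-cn^2\omega^2$ and $\Phi\le3\omega$. Its outward derivative at both ends is at least $\gamma n$. The maximum principle, followed by interpolation on intervals of length $1/n$, gives
\[
\|\phi\|_\omega:=\sup\frac{|\phi|+|\dot\phi|/n}\omega\le C\Big(\sup\frac{|\mathcal A\phi|}{n^2\omega^2}+\frac{|\dot\phi(x_1)|+|\dot\phi(x_2)|}n\Big),
\]
with $C$ independent of $R$. The nonlinear remainder is at most $Cn^2\omega^2\|Z\|_\omega^2$, and it obeys the corresponding Lipschitz bound. For small $\ep_1$, the contraction principle gives a solution with $\|Z\|_\omega\le C\ep_1$, which depends continuously on $(\pi_1,\pi_2)$.

If $(C+1)\ep_1\le\ep_0$, the map $(\pi_i)\mapsto(\pi_i-Z_i+Z(x_i))$ preserves the product of the two balls. At a Brouwer fixed point, both $Z$ and $\dot Z$ match at both ends. Continue the first cap as a solution of \eqref{eq:ode}. By uniqueness for \eqref{eq:Z}, it follows the solution $Z$ just found, and by \eqref{eq:alg} it exists until $x=x_2$. There it has the Cauchy data of the reversed second cap. This gives the solution on $M$.

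The bounds on $\dot j(x_i)$ follow from the limit of $U'$ in Lemma~\ref{le:cap}, since $2jU^2=2U-2\lambda-(U')^2$. That lemma also gives \eqref{eq:drift} on the caps. Between the caps, \eqref{eq:alg} gives $U'(H-NU'/U)=n\big(\frac{1-x}x+O(\ep_0)+o(1)\big)$. The remaining claims hold for small $\ep_0$.
\end{proof}

\subsection{The residual curvature}
Away from the caps the curvature $A$ is exponentially small, but we need its sign and that of its derivative. We shall use the following elementary estimates several times. Suppose that a weight $K>0$ on an interval satisfies $(t_*-t)(\log K)'\ge cn(t-t_*)^2$. Integrating from $t$ in the direction away from $t_*$, one has
\begin{equation}\label{eq:tail}
\int_{\rm tail}K\le C\min\Big\{\frac1{\sqrt n},\frac1{n|t-t_*|}\Big\}K(t),\qquad\int_{\rm tail}|\cdot-t_*|\,K\le\frac CnK(t).
\end{equation}
By Fubini's theorem, it follows that
\begin{equation}\label{eq:cheeger}
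\int K|\phi-\phi(t_*)|\le Cn^{-1/2}\int K|\phi'| .
\end{equation}

\begin{lemma}\label{le:fine}
Let $\ep$ be the value of $j$ at $x=1$. Then $e^{-2\theta_1^2n}\le\ep\le e^{-cn}$. If $\theta_1$ is smaller than an absolute constant, then on each fixed compact subinterval of $(1,1+2^{-7}]$,
\[
j=(1+o(1))\ep,\qquad c\,\ep/n\le-\dot j\le C\ep/n,\qquad|\dot y_i|\le C\ep n^{-3/2}.
\]
\end{lemma}

\begin{proof}
Let $\Pi$ be the multiple of $U^{1-N}VU'$ with $\Pi(1)=1$. Then $\dot\Pi/\Pi=k(1-x)/(x\Theta)$. So \eqref{eq:tail} and \eqref{eq:cheeger} apply to $\Pi$ on $[x_1,x_2]$, and
\[
p:=\Pi(x_1)+\Pi(x_2)\ge e^{-2\theta_1^2n}.
\]
Recall that $j>0$, and put $\mathcal I=\int\Pi j\,dx$. By \eqref{eq:Z}, $\frac d{dx}(x^3\Pi\dot j)\le C\Pi j$. Integrating from either end, and using the bounds on $\dot j(x_i)$, we get $np\le C\mathcal I$ and $\Pi|\dot j|\le C\mathcal I$. Now \eqref{eq:cheeger} gives $\mathcal I\le Cn^{-1/2}(\ep+\mathcal I)$. Therefore
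\begin{equation}\label{eq:flux}
p\le C\ep n^{-3/2},\qquad\Pi|\dot j|\le C\ep n^{-1/2}.
\end{equation}
This proves the lower bound for $\ep$. The upper bound is \eqref{eq:omega}. Finitely many errors $e^{-cn}$ with $c$ absolute occur below, and we take $\theta_1$ so small that they are all at most $\ep^3$.

Let $y=|y_1|+|y_2|$ and $X=x-1$. By \eqref{eq:Z}, $\frac d{dx}(x\Pi\dot y)\ge cn\Pi y$ as distributions. Since $|\dot y|\le2n$ at the ends, $\int\Pi y\le Cp$. By \eqref{eq:flux}, there is $X_0\in[4n^{-1/2},5n^{-1/2}]$ at which $y\le C\ep/n$ and $j=(1+o(1))\ep$.

On $X_0\le X\le1/4$, both $Z$ and $\dot Z$ are $o(1)$, we have $x\Theta\le2$, and
\[
x\Theta\,\ddot y+(\Theta-kX)\dot y-\tfrac32ny\ge0 .
\]
The functions $X^{-1}$ and $e^{nX^2/8}$ satisfy the opposite inequality there. Hence
\[
y\le C\ep n^{-3/2}X^{-1}+e^{n(X^2-1/16)/8}.
\]
The last term is negligible for $X\le2^{-3}$. Integrate $|\frac d{dx}(x\Pi\dot y_i)|\le Cn\Pi y$ backwards from $X=2^{-3}$ and use \eqref{eq:tail}. This gives
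\[
|\dot y_i|\le C\ep n^{-3/2}X^{-2}\qquad(X_0\le X\le2^{-4}).
\]

Since $|E|^2\le C(j^2+\dot j^2+\dot y_1^2+\dot y_2^2)$, on this interval $j$ satisfies a linear equation
\begin{equation}\label{eq:jlin}
x\Theta\,\ddot j-(kX+O(1))\dot j=(2(m-1)+o(1))j+o(\ep).
\end{equation}
The function $2\ep+e^{n(X^2-2^{-8})/8}$ is a supersolution, so $j\le3\ep$ for $X\le2^{-5}$. Regard \eqref{eq:jlin} as a first-order equation for $\dot j$ and integrate it backwards from $X=2^{-5}$. For $X_0\le X\le2^{-6}$ we get $|\dot j|\le C\ep/(nX)$, and hence $j=(1+o(1))\ep$. The right-hand side of \eqref{eq:jlin} is then at least $c\,\ep$. One more backward integration, from $X=2^{-6}$, gives $-\dot j\ge c\,\ep/n$ for $X_0\le X\le2^{-7}$.
\end{proof}

\section{Non-uniqueness}\label{sec:non}

\subsection{The case $m>1$}
On the cone, all the functions $U+\delta$ are weighted Einstein. We find a continuum of nearby functions on $M$ for which $\ell$ is constant, and we show that $\int u^{1-N}s$ changes sign along it.

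Put $\delta_*=10^{-3}$. We use the path of parameters
\[
(\delta,z)\in\big(\{0\}\times[0,1]\big)\cup\big([0,\delta_*]\times\{1\}\big).
\]
Let $\chi\in C^2(M)$ depend only on $t$, and set $\zeta=z+\chi$, $u=U+\delta\zeta$ and $\kappa=1$. By \eqref{eq:ell}, the equation $\ell=\lambda+\delta z$ becomes, after division by $\delta$,
\begin{equation}\label{eq:chi}
u\Delta\chi-NU'\chi'-\tfrac N2\delta(\chi')^2+N\chi+j\zeta\big((N-2)\delta\zeta-2U\big)=0 .
\end{equation}
For $\delta=0$ this is the linearized equation $\tilde\ell=z$ in the direction $\zeta$.

Write $\tilde T=\Hes_\zeta+\zeta A$, so that $T=\delta\tilde T$, and define $\tilde s$ and $\tilde S$ accordingly. Let $\mathring L$ be the trace-free part of $L$, and put
\begin{gather*}
\varsigma=\tilde S(\partial_t,\partial_t),\qquad Y=\chi'-\zeta U'/U,\qquad A_0=E_0+2j,\\
\varphi=V^{1/(n-1)},\qquad h=\varphi'/\varphi,\qquad W=u^{1-N}V,\qquad K=W\varphi .
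\end{gather*}
The tangential eigenvalues of $\tilde T$ are $YL_i+\zeta/U$. Hence, for a solution of \eqref{eq:chi}, the identities \eqref{eq:bianchi} (linearized if $\delta=0$) become
\begin{equation}\label{eq:system}
(K\varsigma)'=K\big(mh\tilde s+Y|\mathring L|^2\big),\qquad\tilde s'=\varsigma\,u'/u-E_0Y .
\end{equation}
From the definitions we also have
\begin{equation}\label{eq:relations}
\begin{gathered}
u\tilde s=-\chi+U'\chi'+\tfrac12\delta(\chi')^2+j\zeta(u+U),\\
\varsigma=(N-1)\tilde s-(n-1)h\chi'-\zeta(\tr A-A_0)=\chi''+\zeta A_0-\tilde s .
\end{gathered}
\end{equation}
For small $\beta>0$, let $J_l=\{x_1+l\beta\le U\le x_2-l\beta\}$ for $l=1,2$, and set
\[
\|\chi\|_*=\sup_M|\chi|+\sup_{J_2}\big(|\chi'|+|\chi''|\big).
\]

\begin{lemma}\label{le:apriori}
There are small $\eta,\beta>0$ such that, for large $n$, every solution of \eqref{eq:chi} with $\|\chi\|_*\le\eta$ satisfies $\|\chi\|_*<\eta$. Moreover, uniformly in the solution and in $(\delta,z)$:
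\begin{enumerate}
\item $|\chi'|+|\tilde s|\le C$ on $M$, $|\varsigma|\le Cn$ on $J_1$, and $\|\chi\|_{C^2(J_2)}=o(1)$.
\item Outside $J_2$, the function $W$ increases towards $J_2$.
\item On $J_2$ we have $-Cn\le(\log K)''\le-n/4$, and $K$ has its maximum at a point $t_*$ where $U=1+\delta+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:U}, $0<j\le1/U$ and $|U'|\le2$. In the two regions of \eqref{eq:drift}, temporarily let $t$ be the distance from the corresponding end. As $\delta\le10^{-3}$, in both regions $D:=H-NU'/u\ge cn$. Equation \eqref{eq:chi} and $j>0$ give
\[
-Cn\le\chi''+D\chi'\le Cn\big((\chi')^2+\eta\big)+C,\qquad\chi'(0)=0 .
\]
For small $\eta$, comparison with constants yields $-C\le\chi'\le\sqrt\eta$, with $C$ independent of $\beta$. Consequently
\[
(\log W)'=D-N\delta\chi'/u+u'/u\ge cn .
\]
These regions cover $M\setminus J_2$ when $\beta$ is small, so (2) holds. The bounds on $\tilde s$ and $\varsigma$ follow from \eqref{eq:relations}.

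On $J_1$, the tensors $A$ and $\mathring L$ are exponentially small by \eqref{eq:omega}. Thus $U''=1+o(1)$ and $h'=-h^2+o(1)$, and each of $U'$, $\varphi$, $1/h$ equals $\sqrt{2x-1}+o(1)$. Since $(\log K)'=nh-(N-1)u'/u$, on $J_2$ we have
\[
\frac{(\log K)''}n=-\frac1{2x-1}-\frac1{x+\delta}+\frac{2x-1}{(x+\delta)^2}+O(\eta)+o(1)\in[-C,-\tfrac14].
\]
So $K$ has its maximum on $J_1$ at some $t_*\in J_2$, the estimates \eqref{eq:tail} apply on $J_1$, and $K/K(t_*)$ is exponentially small on $\partial J_1$.

Integrate the first equation in \eqref{eq:system} from $\partial J_1$ towards $t_*$. This gives $|\varsigma|\le Cn^{-1/2}$ on $J_2$, and the second equation gives $\tilde s'=o(1)$ there. Integration over all of $J_1$ gives $\int_{J_1}Kh\tilde s=o(\int_{J_1}K)$. Since $J_1\setminus J_2$ carries a fraction $o(1)$ of $\int_{J_1}K$, we conclude that $\tilde s=o(1)$ on $J_2$.

Now \eqref{eq:relations} gives $\chi'=o(1)$, $\chi=o(1)$ and $\chi''=o(1)$ on $J_2$. The equation $(\log K)'=0$ then reads $x+\delta=2x-1+o(1)$, which locates $t_*$. Finally, $|\chi|\le C\beta+o(1)$ outside $J_2$, so it suffices to take $C\beta<\eta/2$.
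\end{proof}

\begin{lemma}\label{le:sign}
If $\theta_1$ is sufficiently small and $n$ is large, then every solution as in Lemma~\ref{le:apriori} with $\delta=\delta_*$ satisfies $\int W\tilde s\,dt<0$.
\end{lemma}

\begin{proof}
Let $J=\{|U-1-\delta_*|\le\delta_*/2\}$. Multiply $K$ and $W$ by a common constant so that $\int_JK\,dt=1$. By Lemma~\ref{le:apriori}, $W\le C\sqrt n\,e^{-c_1n}$ outside the interior of $J$, with $c_1$ absolute. We fix $\theta_1$ as in Lemma~\ref{le:fine} and with $6\theta_1^2<c_1$. Then $\int_{M\setminus J}W|\tilde s|$ and the boundary values of $K\varsigma$ on $J$ are $O(n^2\ep^3)$, which is $o(\ep^2n^{-3})$.

On $J$, Lemmas~\ref{le:fine} and~\ref{le:apriori} give $Y=-U'/U+o(1)$ and
\[
c\,\ep/n\le E_0Y\le C\ep/n,\qquad|\mathring L|^2\le C\ep^2n^{-3},\qquad A_0=(2+o(1))\ep .
\]
Put $\Sigma=\int_JK|\tilde s|$. The first equation in \eqref{eq:system} yields
\begin{equation}\label{eq:mean}
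\Big|\int_JKh\tilde s\Big|\le C\ep^2n^{-3},\qquad\sup_JK|\varsigma|\le C(\Sigma+\ep^2n^{-3}).
\end{equation}
The second, combined with \eqref{eq:cheeger} and \eqref{eq:mean}, yields $\Sigma\le Cn^{-1/2}(\Sigma+\ep/n)$. Hence
\begin{equation}\label{eq:vs}
\sup_JK|\varsigma|\le C\ep n^{-3/2}.
\end{equation}

Let $\phi=1/\varphi'$, so that $W=\phi Kh$. The traced Riccati equation is
\[
(n-1)\varphi''/\varphi=-(N-2)A_0-|\mathring L|^2 .
\]
It shows that $c\,\ep\le\phi'\le C\ep$ on $J$. Let $\bar\phi$ be the mean of $\phi$ for the measure $Kh\,dt$ on $J$, and let
\[
G(t)=\int_t^{\max J}(\phi-\bar\phi)Kh .
\]
Then $G$ vanishes on $\partial J$, and $G\ge0$ because $\phi$ increases. Since $|\phi-\bar\phi|\le C\ep(|t-t_*|+n^{-1/2})$, \eqref{eq:tail} gives $G\le C\ep K/n$. By Lemma~\ref{le:apriori}(3), the variance of $t$ for $Kh\,dt$ is at least $c/n$. Hence
\[
\int_JG=\int_Jt(\phi-\bar\phi)Kh\ge c\,\ep/n .
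\]
Integrating by parts and using \eqref{eq:system}, \eqref{eq:mean} and \eqref{eq:vs}, we obtain
\begin{align*}
\int_JW\tilde s&=\bar\phi\int_JKh\tilde s+\int_JG\varsigma\frac{u'}u-\int_JGE_0Y\\
&\le\ep^2\big(Cn^{-3}+Cn^{-5/2}-cn^{-2}\big).
\end{align*}
For large $n$ the last term dominates the others and the integral outside $J$.
\end{proof}

\noindent{\it Proof of Theorem~\ref{th:counter}\,(2)}:
Fix $\theta_1$, then the constants of Lemmas~\ref{le:glue} and~\ref{le:apriori}, and then a large $n$. By Lemma~\ref{le:glue}, the SMMS $(M,U^{-2}g_0,m\log U,m,0)$ is weighted Einstein with $\lambda>0$.

Divide \eqref{eq:chi} by $u$ and invert $1-\Delta$. This gives a fixed point problem for a compact map on the $C^2$ functions that depend only on $t$. By Lemma~\ref{le:apriori} and elliptic estimates, there is a constant $C_n$ such that no solution lies on the boundary of
\[
\Omega=\{\|\chi\|_*<\eta,\ \|\chi\|_{C^2(M)}<C_n\}.
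\]
At $(\delta,z)=(0,0)$ the equation is linear and homogeneous. It therefore has trivial kernel, and the degree on $\Omega$ is $\pm1$. By the Leray--Schauder continuation theorem \cite{LS}, there is a connected set of solutions $(\delta,\chi)\in[0,\delta_*]\times\Omega$ with $z=1$ that meets both $\delta=0$ and $\delta=\delta_*$.

At $\delta=0$ we have $\tilde\ell=1$ and $\zeta>0$, so Lemma~\ref{le:master} gives $\int u^{1-N}\tilde s>0$. At $\delta=\delta_*$ this integral is negative by Lemma~\ref{le:sign}. Hence it vanishes at a solution with $0<\delta<\delta_*$. The corresponding function $u$ is smooth and satisfies \eqref{eq:critical}. Finally, $u/U=1+\delta\zeta/U$ is not constant, because $|\zeta-1|<\eta$ while $U$ takes the values $1$ and $5/4$. \qed

\subsection{The case $m<1$}
Here even local minimality fails. We use the following theorem of B\"ohm \cite{Bohm}, which is also recalled in \cite[Section 2]{Verger}. For $5\le n\le9$ there is a sequence of $SO(3)\times SO(n-2)$-invariant metrics
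\[
g_i=dt^2+a_i(t)^2g_{\mathbb S^2}+b_i(t)^2g_{\mathbb S^{n-3}},\qquad0\le t\le T_i,
\]
on $\mathbb S^n$ with Ricci tensor $(n-1)g_i$, which converges to the sine cone. In particular, $T_i\to\pi$, and $a_i,b_i$ tend to positive multiples of $\sin t$ locally uniformly on $(0,\pi)$.

\medskip

\noindent{\it Proof of Theorem~\ref{th:counter}\,(1)}:
Each $(\mathbb S^n,g_i,0,m,0)$ is weighted Einstein with $\lambda>0$. For $\int\phi=0$, expanding the three integrals in $\cQ$ shows that its second variation at $1$ in the direction $\phi$ is a positive multiple of
\[
\int|\nabla\phi|^2-\Big(n+\frac{m(1-m)}{(N-1)(N-2)}\Big)\int\phi^2 .
\]
The functions $(a_i^2b_i^{n-3})^{1/(n-1)}$ are concave by the Riccati equation, so they are uniformly bounded. By dominated convergence, the Rayleigh quotient of $\cos(\pi t/T_i)$, minus its mean, tends to $n$. As $m(1-m)>0$, for large $i$ the constants do not minimize $\cQ$ among invariant functions.

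It remains to see that the invariant infimum is attained. Normalize a non-negative minimizing sequence so that the first factor of $\cQ$ equals $1$. It is then bounded in $W^{1,2}$. H\"older's inequality gives $\cQ(w)\ge\|w\|_{2n/(n-2)}^{-2}$, so these norms stay away from zero. All orbits have positive dimension, so the invariant functions in $W^{1,2}$ embed compactly into $L^{2n/(n-2)}$ \cite{HV}. A subsequence therefore converges to a non-zero invariant minimizer.

By averaging test functions over the group, this minimizer is a critical point of $\cQ$. Its Euler--Lagrange equation is subcritical, so it is positive and smooth by elliptic regularity and the strong maximum principle. It is not constant. \qed

\end{document}
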